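\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage{hyperref}
\usepackage{cleveref}

\newcommand{\defn}[1]{\textbf{\emph{#1}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\universe}{\mathcal{U}}
\newcommand{\LRU}{\mathrm{LRU}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\ins}{in}
\DeclareMathOperator{\dfc}{def}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newenvironment{tbox}{\begin{tcolorbox}[arc=0pt,boxrule=1pt,colback=white]}{\end{tcolorbox}}

\begin{document}

\title{The Competitive Ratio of Low-Associativity Caches}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A cache is $\alpha$-associative if each item is confined to $\alpha$ of its $k$ slots. We determine the best competitive ratio that such a cache can achieve against a fully associative cache of size $h$, over all ways of assigning slots to items and all online eviction policies. Let $c_\alpha$ be the load threshold of $\alpha$-ary cuckoo hashing ($c_3\approx0.918$, $c_4\approx0.977$). We prove the following for every $\alpha\ge3$ and all large $k$, on request sequences of any length:
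\begin{itemize}
\item For $h=(c_\alpha-\eps)k$, the best ratio against the offline optimum is
\[
\Theta\left(\log\frac1\eps+\frac{\log^2(1/\eps)}{\log\alpha}\right),
\]
and the best ratio against LRU is $\Theta(1+\log(1/\eps)/\log\alpha)$. The hidden constants are absolute.
\item For $h=(c_\alpha+\eps)k$, both ratios are exponential in $k$.
\item For $h=k$ and $\alpha\ge64\ln k$, the best ratio against the offline optimum is $\Theta(\log^2k/\log\alpha)$. Thus the classical $O(\log k)$ ratio of randomized paging is attainable if and only if $\alpha=k^{\Omega(1)}$.
\end{itemize}
The lower bounds hold even for caches that change their hash function for free, without flushing.
\end{abstract}

\section{Introduction}

A cache with $k$ slots is \defn{$\alpha$-associative} if each item is allowed in at most $\alpha$ of the slots. A lookup then compares $\alpha$ tags instead of $k$, which is why hardware designers keep $\alpha$ small. In a set-associative cache, the allowed slots form one block of a fixed partition. In skewed-associative caches~\cite{Seznec} and zcaches~\cite{ZCache} they are chosen by separate hash functions, and many other patterns are possible.

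The price of a small $\alpha$ is additional misses. Bender, Das, Farach-Colton and Tagliavini~\cite{BDFT} asked how large this price is relative to a \defn{fully associative} cache, in which $\alpha=k$. They settled the case of set-associative LRU. It nearly matches a slightly smaller fully associative LRU cache when $\alpha=\omega(\log k)$, and it is not constant-competitive under any constant resource augmentation when $\alpha=o(\log k)$. Later work~\cite{HeatSink} showed that other designs are competitive with constant associativity and enough extra space.

Those results concern particular designs. The question behind them is about associativity itself: \textit{what is the best competitive ratio that any $\alpha$-associative cache of size $k$ can achieve against a fully associative cache of size $h$?}

For $\alpha=k$ the answer is classical. The best randomized ratio against the offline optimum is $\Theta(1+\log\frac{k}{k-h+1})$~\cite{Fiat,Young}. For small $\alpha$, to our knowledge, no tight dependence of the ratio on $\alpha$ and on the amount of extra space was known.

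\subsection{This paper}

We answer the question for every $\alpha\ge3$. The answer involves the constant
\begin{equation}\label{eq:threshold}
c_\alpha:=\min_{0<q<1}\frac{\varphi(q)}{q^\alpha},\qquad\text{where }\varphi(q):=q+(1-q)\ln(1-q),
\end{equation}
which is the load threshold of $\alpha$-ary cuckoo hashing. Write $\OPT_h$ and $\LRU_h$ for the optimal offline algorithm and for LRU on a fully associative cache of size $h$.

\begin{theorem}\label{thm:main}
The best competitive ratio of an online $\alpha$-associative algorithm with $k$ slots is as follows. The constants in $\Theta(\cdot)$ are absolute.
\begin{enumerate}
\item Fix $\alpha\ge3$ and $0<\eps\le1/3$. Let $h=\lfloor(c_\alpha-\eps)k\rfloor$ and $L=\ln(1/\eps)$. For all large $k$, the ratio is
\[
\Theta\left(L+\frac{L^2}{\ln\alpha}\right)\text{ against }\OPT_h,
\qquad
\Theta\left(1+\frac{L}{\ln\alpha}\right)\text{ against }\LRU_h.
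\]
\item Fix $\alpha\ge3$ and $\eps>0$. If $(c_\alpha+\eps)k\le h\le k$, both ratios are at least $\exp(\Omega(k))$.
\item Let $h=k$ be large. If $64\ln k\le\alpha\le k$, the ratio is $\Theta(\log^2k/\log\alpha)$ against $\OPT_k$ and $\Theta(\log k/\log\alpha)$ against $\LRU_k$. If $\alpha\le\frac15\ln k$, both ratios are at least $\exp(k^{\Omega(1)})$.
\end{enumerate}
\end{theorem}

The theorem separates the price of associativity into two parts. First, the usable capacity drops from $k$ to $c_\alpha k$. For example, a $4$-associative cache can be constant-competitive with $2.4\%$ more slots than its opponent, and no $4$-associative cache can with $2.3\%$ more. Second, the classical ratio $\Theta(L)$ for the usable capacity is multiplied by $1+L/\ln\alpha$.

\paragraph*{Competitiveness up to the threshold}
We show that any fully associative algorithm of size $(c_\alpha-\eps)k$ can be simulated at a cost of $O(1+L/\ln\alpha)$ per miss. The main step is a structural result about cuckoo hashing at distance $\eps$ from its threshold: in \emph{every} placement of the items, almost every slot can be vacated by moving $O(1+L/\ln\alpha)$ items. Because this holds for all placements, it does not matter how earlier requests have correlated the cache contents with the hash function.

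\paragraph*{The limits of low associativity}
An online low-associativity cache has two handicaps. It does not know which items to evict, and it needs a chain of moves to reach the items it chooses. One might hope to pay only the sum of the two costs, by keeping good eviction candidates close to one another. We prove that every design pays their product.

\subsection{Organization}

\Cref{sec:related} discusses earlier work, and \Cref{sec:prelim} sets up the model. \Cref{sec:upper} proves the upper bounds of \Cref{thm:main}, and \Cref{sec:lower} proves the lower bounds. \Cref{sec:paths} contains the structural result on which the upper bounds rest.

\section{Related work}\label{sec:related}

Sleator and Tarjan~\cite{ST} introduced the competitive analysis of paging with resource augmentation. The randomized ratio was determined by Fiat et al.~\cite{Fiat} for $h=k$ and by Young~\cite{Young} for $h<k$. We use their marking algorithm as a black box, and our adversary is modeled on theirs. Work on restricted caching~\cite{Peserico,BCN} compares against an optimum with the same placement constraints, so it does not measure what those constraints cost.

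The closest papers are~\cite{BDFT} and~\cite{HeatSink}. From the former we take the idea of rehashing after a prescribed number of misses. The latter shows that random eviction between two hashed slots is $O(1)$-competitive with $O(1)$ resource augmentation. It also gives a policy with associativity $\mathrm{poly}(1/\delta)$ that comes within a factor $1+\delta$ of LRU in both misses and space. Allocation schemes that never move items~\cite{Translation,Tiny} simulate arbitrary paging algorithms with associativity polynomial in $1/\delta$ and $\log\log k$. Ratios close to $1$ are outside the scope of our theorem, which ignores constant factors.

Fotakis et al.~\cite{FPSS} introduced $\alpha$-ary cuckoo hashing and analyzed insertion along shortest paths at loads below the threshold. The threshold was found in~\cite{DGMMPR,FP,FM}. Insertions at loads arbitrarily close to it are studied in~\cite{FPS,Khosla,BF}, with the gap $\eps$ treated as a constant. We need the optimal dependence on that gap. We use the monotonicity of distances to empty slots, as in~\cite{Khosla}, and a first-moment calculation inside the $2$-core, in the tradition of~\cite{FP,FM,PS}.

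Krapivin and Kuszmaul~\cite{KK} construct a hash table with load $1-\delta$ and $O(\log\delta^{-1})$ worst-case time per operation. By encoding displacement paths, they also show that this query time forces $\Omega(\log\delta^{-1}/\log\log\delta^{-1})$ moves per update. Our lower bound against LRU is analogous, with the gap measured from $c_\alpha$ instead of from $1$. Our lower bound against $\OPT$ must also show that this cost is paid $\Omega(L)$ times for each offline miss.

Xu et al.~\cite[Theorem~9]{Xu} recently used matroids to prove that uniformly random choices are optimal for the static placement problem. The fact that no hashing scheme beats $c_\alpha$ statically is therefore theirs, and part~2 of \Cref{thm:main} is essentially its translation to caching. We need an explicit bound that is uniform in $\alpha$ and $k$, and we prove one directly in \Cref{lem:deficiency}. That proof combines the interpolation method~\cite{BGT} with a comparison argument of the kind used in the Hamilton--Jacobi approach to spin glasses~\cite{Mourrat}.

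\section{Preliminaries}\label{sec:prelim}

\paragraph{Low-associativity algorithms}
Items come from a universe $\universe$. The upper bounds hold for any universe, and the lower bounds assume $|\universe|\ge4k^2$. An \defn{indexing function} $N$ gives each item $x$ a set $N(x)\subseteq[k]$ of at most $\alpha$ slots. A \defn{placement} is an injective map $M$ from a set of items to slots with $M(x)\in N(x)$.

An \defn{$\alpha$-associative algorithm} first draws a sequence $N_1,N_2,\dots$ of indexing functions, from any joint distribution that does not depend on the input. It then serves the requests online, always keeping a placement for its current function. At each request it may \defn{rehash}, that is, advance by up to $2^{\sqrt k}$ positions in the sequence. A rehash is free, and it evicts only the items whose slots are no longer allowed. (Some limit is needed, since an algorithm that can switch to an arbitrary function is fully associative.) The algorithm may also evict items and write items into slots. It must finish with the requested item in the cache.

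The cost $C(\calA,\sigma)$ of algorithm $\calA$ on request sequence $\sigma$ is its number of writes, so moving an item costs as much as fetching it. This is equivalent to counting the misses of a \defn{demand-paging} algorithm, one that writes only the requested item and only on a miss.

\begin{lemma}\label{lem:demand}
Every $\alpha$-associative algorithm $\calA$ can be replaced by a demand-paging $\alpha$-associative algorithm of no greater cost.
\end{lemma}
\begin{proof}
Simulate $\calA$ and use its indexing function. On a miss to $x$, write $x$ into the slot where $\calA$ holds it. We lose $x$ from that slot only at a time when $\calA$ does not hold $x$ there. So $\calA$ writes $x$ by the time of our first miss to $x$, and again between any two consecutive misses to $x$.
\end{proof}

\paragraph{Competitive analysis}
Algorithm $\calA$ is \defn{$c$-competitive} with $\calB$ if $\E\,C(\calA,\sigma)\le c\,\E\,C(\calB,\sigma)+a$ for every fixed $\sigma$, where $a$ does not depend on $\sigma$.

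\begin{theorem}[\cite{Fiat,Young}]\label{thm:marking}
For $h\le h'$, the fully associative randomized marking algorithm with $h'$ slots is $O(1+\log\frac{h'}{h'-h+1})$-competitive with $\OPT_h$.
\end{theorem}

\paragraph{Placing a set of items}
Fix a set $T$ of items and an indexing function. For $F\subseteq[k]$, let $\ins(F)$ be the number of $x\in T$ with $N(x)\subseteq F$. The \defn{deficiency} $\dfc(T)$ is the least number of items of $T$ that a placement must leave out. By Hall's theorem,
\begin{equation}\label{eq:hall}
\dfc(T)=\max_{F\subseteq[k]}\big(\ins(F)-|F|\big).
\end{equation}
Under the \defn{uniform} indexing function, every item makes $\alpha$ independent uniform \defn{choices} of a slot. An event holds \defn{a.a.s.} if its probability tends to $1$ as $k\to\infty$.

Define
\[
f(t):=e^t-1-t,\qquad d(t):=\frac{tf'(t)}{f(t)}=t+\frac{t^2}{f(t)}.
\]
The function $d(t)$ is the mean of a Poisson variable with parameter $t$ conditioned to be at least $2$, and it increases from $2$ to $\infty$. For $q=1-e^{-t}$ we have $q\varphi'(q)/\varphi(q)=d(t)$. So for $\alpha\ge3$ the minimum in \eqref{eq:threshold} is attained at $q_*=1-e^{-\xi_*}$, where $d(\xi_*)=\alpha$. This gives the usual formula $c_\alpha=\xi_*/(\alpha q_*^{\alpha-1})$. We have $0.917<c_3\le c_\alpha\le1$. Since $d(t)<3t/2$ for $t\ge2$,
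\begin{equation}\label{eq:qstar}
\xi_*>2\alpha/3\qquad\text{and}\qquad q_*^\alpha\ge1-\alpha e^{-2\alpha/3}>1/2.
\end{equation}

\begin{theorem}[\cite{DGMMPR,FP,FM}]\label{thm:cuckoo}
Fix $\alpha\ge3$ and $c<c_\alpha$. If at most $ck$ items receive independent uniformly random $\alpha$-subsets of $[k]$, then a.a.s.\ they can all be placed.
\end{theorem}

\paragraph{Concentration bounds}
A binomial or hypergeometric variable with mean $\mu$ is less than $\mu/2$ with probability at most $e^{-\mu/8}$ (Chernoff). A function of $m$ independent variables that changes by at most $1$ in each variable falls $t$ below its mean with probability at most $e^{-2t^2/m}$ (McDiarmid). Increasing events of independent variables are positively correlated (Harris).

\section{Low-Associativity Caches Are Competitive up to the Threshold}\label{sec:upper}

In this section we show how to simulate an arbitrary fully associative algorithm.

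\begin{theorem}\label{thm:simulation}
Let $\calB$ be an online fully associative algorithm with $h$ slots. In each of the following cases, for all large $k$, some $\alpha$-associative algorithm with $k$ slots is $\Lambda$-competitive with $\calB$, with additive term $O(\Lambda k)$:
\begin{enumerate}
\item $\alpha\ge3$ and $0<\eps\le1/3$ are fixed, $h\le(c_\alpha-\eps)k$, and $\Lambda=O(1+\ln(1/\eps)/\ln\alpha)$;
\item $h=k$, $64\ln k\le\alpha\le k$, and $\Lambda=O(\log k/\log\alpha)$.
\end{enumerate}
\end{theorem}

This implies all the upper bounds in \Cref{thm:main}. Against LRU, take $\calB=\LRU_h$. Against $\OPT$, let $\calB$ be the marking algorithm with $\lfloor(c_\alpha-\eps/2)k\rfloor$ slots, or with $k$ slots when $h=k$, and apply \Cref{thm:marking}.

\subsection{Proof Outline}

We keep every item of $\calB$ in the cache and make room for new items along shortest eviction paths. Items that $\calB$ evicts are dropped in batches. Between two batches the cache only receives insertions, so distances to empty slots only grow. The cost of all these insertions is then controlled by the distances in one final placement. If the hash function turns out to be bad, we draw a new one.

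\subsection{Shortest Eviction Paths}

Given a placement, draw an arc from each occupied slot to every slot allowed for its occupant. The \defn{depth} of a slot is the length of a shortest directed path from it to an empty slot. To \defn{insert} an item, write it into an allowed slot of minimum depth $D$, and shift the items along a shortest path from there. This costs $D+1$.

Suppose that all placed items belong to $T$. Let $F_\ell$ be the set of slots of depth greater than $\ell$. The occupant of a slot in $F_{\ell+1}$ has all its allowed slots in $F_\ell$, so
\begin{equation}\label{eq:levels}
|F_{\ell+1}|\le\ins(F_\ell).
\end{equation}

\begin{lemma}\label{lem:monotone}
Suppose $\dfc(T)=0$. Starting from any placement of items of $T$, any sequence of at most $s$ insertions of items of $T$ succeeds. Its cost is at most $s+\sum_{\ell\ge0}\min\{s,\ins(F_\ell)\}$, where the sets $F_\ell$ are those of some placement of all of $T$.
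\end{lemma}
\begin{proof}
Since $T$ can be placed, there is an augmenting path from every absent item. So insertions succeed.

An insertion never decreases a depth. Indeed, each item it writes lands in an allowed slot of minimum old depth. Hence the old depth drops by at most one along every arc of the new graph. It also vanishes on the slots that remain empty, so it is a lower bound on the new depth.

Extend the sequence until all of $T$ is placed, and define $F_\ell$ in the final placement. If inserting $x$ cost more than $\ell+1$, then $N(x)\subseteq F_\ell$. Summing over $\ell$ gives the bound.
\end{proof}

Call $T$ \defn{$(s,\Lambda)$-good} if $\dfc(T)=0$ and every sequence as in \Cref{lem:monotone} costs at most $\Lambda s$. Subsets of good sets are good. The next lemma is proved in \Cref{sec:paths}.

\begin{lemma}\label{lem:good}
There is an absolute constant $\eps_0>0$ with the following property. Fix $\alpha\ge3$ and $0<\eps\le\eps_0/\alpha^2$, and let $s\ge\eps k$. Under the uniform indexing function, a set of $\lfloor(c_\alpha-\eps)k\rfloor$ items is a.a.s.\ $(s,\Lambda)$-good with $\Lambda=O(1+\ln(1/\eps)/\ln\alpha)$.
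\end{lemma}

\subsection{Auxiliary Results}

From now on $y_0:=10^{-3}$, and $\alpha_0$ is a sufficiently large absolute constant.

\begin{lemma}\label{lem:small}
Consider at most $k$ items under the uniform indexing function.
\begin{enumerate}
\item If $\alpha\ge3$, then a.a.s.\ $\ins(F)\le2|F|/3$ for all $F$ with $|F|\le y_0k$.
\item If $\alpha\ge\alpha_0$, then with probability $1-O(k^{-3})$, $\ins(F)\le|F|/\sqrt\alpha$ for all $F$ with $|F|\le0.9k$.
\end{enumerate}
\end{lemma}
\begin{proof}
The probability that some set of $j=yk\ge1$ slots has $\ins(F)\ge t$ is at most $(e/y)^j(ek/t)^ty^{\alpha t}$. For $t=\lceil2j/3\rceil$ and $y\le y_0$ this is at most $(7y^{1/3})^j$. These terms sum to $o(1)$.

For $t=\lceil j/\sqrt\alpha\rceil$, $y\le0.9$ and $\alpha\ge\alpha_0$, the probability is at most
\[
\Big((e/y)^{\sqrt\alpha+1}\sqrt\alpha\,y^\alpha\Big)^t\le y^{\alpha t/2}\le(y^j)^{\sqrt\alpha/2}\le k^{-\sqrt\alpha/2}.
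\]
Here $y^j\le1/k$ for large $k$, because $j\ln(k/j)$ is concave in $j$. Now sum over $j$.
\end{proof}

\begin{lemma}\label{lem:full}
Let $64\ln k\le\alpha\le\sqrt k$. Under the uniform indexing function, a set of $k$ items is $(1,O(\log k/\log\alpha))$-good with probability $1-O(k^{-3})$.
\end{lemma}
\begin{proof}
Let $Z$ be a set of $z\le k/\alpha$ slots. The expected number of items with a choice in $Z$ is at least $\alpha z/2$. So this number is below $\alpha z/4$ with probability at most $e^{-\alpha z/16}\le k^{-4z}$. With probability $1-O(k^{-3})$ this happens for no $Z$, and the conclusion of \Cref{lem:small}(2) holds.

Take any placement with an empty slot, and let $Z_\ell:=[k]\setminus F_\ell$. By \eqref{eq:levels}, $|Z_{\ell+1}|\ge k-\ins(F_\ell)$, which is the number of items with a choice in $Z_\ell$. Hence $|Z_{\ell+1}|\ge\frac\alpha4\min\{|Z_\ell|,\lfloor k/\alpha\rfloor\}$. After $O(\log k/\log\alpha)$ steps we have $|Z_\ell|\ge k/8$. From then on $|F_\ell|$ shrinks by a factor $\sqrt\alpha$ per step. Thus all depths are $O(\log k/\log\alpha)$. In particular, every insertion succeeds, so all $k$ items can be placed.
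\end{proof}

\subsection{Proof of \Cref{thm:simulation}}

By \Cref{lem:demand} we may assume that $\calB$ is demand-paging. We condition on its random bits.

In case 1, let $\eps':=\min\{\eps/2,\eps_0/\alpha^2\}$ and $m:=\lfloor(c_\alpha-\eps')k\rfloor$. In case 2, let $m:=k$, and use only $\min\{\alpha,\lfloor\sqrt k\rfloor\}$ choices per item. Let $s:=m-h+1$, which is at least $\eps'k$ in case 1. By \Cref{lem:good} applied with $\eps'$, or by \Cref{lem:full}, there is a $\Lambda\ge1$ of the claimed order such that any fixed set of at most $m$ items fails to be $(s,\Lambda)$-good with probability at most $s/(6k)$.

\begin{tbox}
\textbf{Algorithm:} One period of the simulation
\begin{itemize}
\item At the first request of the period, empty the cache and draw a new uniform indexing function. Write a placement of the items that $\calB$ holds after this request.
\item Divide the following misses of $\calB$ into $J:=\lceil k/s\rceil$ epochs of $s$ misses each. At the first miss of an epoch, drop the items that $\calB$ does not hold after that miss. At every miss, insert the requested item unless it is present.
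\item \emph{Abort} if the initial placement does not exist, if an insertion is impossible, or if an insertion would raise the cost of its epoch above $\Lambda s$. In that case, serve the current request with at most one write.
\item After an abort, or after $J$ epochs, start a new period at the next request.
\end{itemize}
\end{tbox}

Until an abort, the cache contains all the items of $\calB$. So every request is served. A period costs at most $k+J\Lambda s+1\le4\Lambda k$.

Each epoch involves at most $h+s-1=m$ items. Once the starting time of a period is given, its initial set and the sets of its $J$ epochs are determined, and they are independent of the new indexing function. So the period aborts with conditional probability at most $(J+1)s/(6k)\le1/2$.

Every period that does not abort, except possibly the last, contains at least $k$ misses of $\calB$. The expected number of periods is therefore at most $2(C(\calB,\sigma)/k+1)$. The expected cost is at most $8\Lambda(C(\calB,\sigma)+k)$. \qed

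\section{No Low-Associativity Cache Does Better}\label{sec:lower}

We now turn to arbitrary indexing functions and eviction policies. Throughout this section we restrict $\universe$ to $4k^2$ items.

\begin{theorem}\label{thm:lower}
Let $\alpha\ge3$ and $k/2\le h\le k$, where $k$ exceeds an absolute constant. Let $\Delta:=\max\{c_\alpha k-h,\,k^{0.9}\}$ and $L:=\ln(k/\Delta)$. Every $\alpha$-associative algorithm has competitive ratio $\Omega(L+L^2/\ln\alpha)$ against $\OPT_h$, and $\Omega(1+L/\ln\alpha)$ against $\LRU_h$.
\end{theorem}

\begin{proposition}\label{prp:above}
Every $\alpha$-associative algorithm has competitive ratio at least $\exp(\Omega(\eta^2k))$ against both $\OPT_h$ and $\LRU_h$, for large $k$, in each of the following cases:
\begin{enumerate}
\item $\alpha\ge3$ and $\eps>0$ are fixed, $(c_\alpha+\eps)k\le h\le k$, and $\eta=\eps/6$;
\item $h=k$, $\alpha\le\frac15\ln k$, and $\eta=e^{-\alpha}/3$.
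\end{enumerate}
\end{proposition}

Together these give all the lower bounds in \Cref{thm:main}. Note that $L=0.1\ln k$ when $h=k$.

\subsection{An Auxiliary Result}

\begin{lemma}\label{lem:deficiency}
Fix any indexing function. Let $T$ be a uniformly random set of $m\le2k$ items. For every $q\in(0,1)$ and $t>0$,
\[
\Pr\big[\dfc(T)<mq^\alpha-k\varphi(q)-\sqrt m-t\big]\le2e^{-t^2/k}.
\]
\end{lemma}
\begin{proof}
Identify each item with its set of allowed slots. For any multiset of such sets, the function maximized in \eqref{eq:hall} is supermodular. So it has a largest maximizer $\Phi$, which contains all other maximizers. Adding a set $X$ raises the deficiency by one if $X\subseteq\Phi$, and leaves it unchanged otherwise. In both cases $\Phi$ remains a maximizer. Hence $\Phi$ can only grow when sets are added.

Let $\mu_X$ be $m$ times the fraction of items $x\in\universe$ with $N(x)=X$. For $\tau\in[0,1]$ and $\theta\in[0,\infty)^k$, take a Poisson number of copies of each $X$, with mean $\tau\mu_X$. Add a Poisson number of copies of each singleton $\{v\}$, with mean $\theta_v$. All these counts are independent. Let $D(\tau,\theta)$ be the expected deficiency. Differentiating in the Poisson means and using Harris's inequality gives
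\begin{equation}\label{eq:harris}
\frac{\partial D}{\partial\theta_v}=\Pr[v\in\Phi],\qquad
\frac{\partial D}{\partial\tau}=\sum_X\mu_X\Pr[X\subseteq\Phi]\ge\sum_X\mu_X\prod_{v\in X}\Pr[v\in\Phi].
\end{equation}

Fix $a<mq^\alpha$, and let $\Psi(\tau,\theta):=D(\tau,\theta)-q\sum_v\theta_v-a\tau$. Since $D\ge\sum_v\theta_v-k$ and $q<1$, the function $\Psi$ attains its minimum. At a minimizer, $\partial\Psi/\partial\theta_v\ge0$ for all $v$, so $\Pr[v\in\Phi]\ge q$. Then \eqref{eq:harris} gives $\partial\Psi/\partial\tau\ge mq^\alpha-a>0$, so the minimizer has $\tau=0$. At $\tau=0$ there are only singletons, and therefore
\[
D(1,0)-a\ge\min\Psi=k\min_{\vartheta\ge0}\big(\vartheta-1+e^{-\vartheta}-q\vartheta\big)=-k\varphi(q).
\]
Letting $a$ tend to $mq^\alpha$ gives $D(1,0)\ge mq^\alpha-k\varphi(q)$.

The quantity $D(1,0)$ is the expected deficiency of a Poisson number, with mean $m$, of independent samples from $\universe$. Adding, removing or replacing one sample changes the deficiency by at most one. So taking exactly $m$ samples lowers the mean by at most $\sqrt m$, and McDiarmid's inequality bounds the lower tail by $e^{-t^2/k}$. Finally, the samples are distinct with probability at least $1/2$, and in that case they form a uniformly random set.
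\end{proof}

\begin{proof}[Proof of \Cref{prp:above}]
In both cases some $q$ satisfies $hq^\alpha-k\varphi(q)\ge3\eta k$. In case 1, take $q=q_*$ and use \eqref{eq:qstar}. In case 2, take $q=1-e^{-\alpha}$, for which $q^\alpha\ge1-\alpha e^{-\alpha}$ and $\varphi(q)=1-(1+\alpha)e^{-\alpha}$. In both cases $\eta^2k=\Omega(k^{0.6})$.

The input consists of arbitrarily many independent rounds. A round picks a random set of $h$ items and requests it in $P:=\lfloor e^{\eta^2k/2}\rfloor$ passes. Either benchmark pays at most $h$ per round. The algorithm can reach at most $1+Pk2^{\sqrt k}$ indexing functions during the round, and these are determined before the set is picked. Apply \Cref{lem:deficiency} with $t=\eta k$ and take a union bound. A.a.s.\ the set has deficiency at least $\eta k$ under all these functions, and then every pass costs at least $\eta k$.
\end{proof}

\subsection{Proof of \Cref{thm:lower}}

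Cycling through $2k$ items shows that the ratio is always at least $1/2$. So we may assume that $L$ exceeds a large constant. Let
\[
b:=16\lceil\Delta\rceil,\qquad \ell:=\lfloor\log_4(h/b)\rfloor=\Theta(L).
\]
Set $r:=\ell$ against $\OPT_h$, and $r:=1$ against $\LRU_h$. We will show that the ratio is $\Omega(r(1+\ell/\ln\alpha))$. The input consists of arbitrarily many independent rounds.

\begin{tbox}
\textbf{Adversary:} One round

Pick a uniformly random set $S$ of $h$ items. Then run $\lceil h/b\rceil$ phases, each as follows.
\begin{enumerate}
\item Pick a uniformly random set $Y$ of $b$ items outside $S$, and let $T:=S\cup Y$.
\item Pick a uniformly random chain $S\supset U_1\supset\dots\supset U_r$ with $|U_i|=2^{r-i}b$.
\item \emph{Stage $0$:} make $k$ passes over $S$.
\item \emph{Stage $i$, for $i=1,\dots,r$:} make $k$ passes, each requesting $S\setminus U_i$ and then $Y$.
\item Replace $S$ by $T\setminus U_r$.
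\end{enumerate}
Each set is requested in the order of a fixed enumeration of $\universe$.
\end{tbox}

An offline algorithm can serve a phase by replacing $U_r$ with $Y$. When $r=1$, LRU does exactly this. Including the initial loading of $S$, the benchmark pays at most $2b$ per phase on average.

Fix the random bits of the online algorithm and all earlier rounds. A round has polynomial length. So the functions reachable in it form a fixed \defn{pool} of size at most $2^{2\sqrt k}$.

Now fix a phase, and let $W$ be the online cost in that phase. By symmetry, $T$ is a uniformly random set of $h+b\ge c_\alpha k+15b/16$ items. Apply \Cref{lem:deficiency} with $q=q_*$ and $t=k^{0.8}$. By \eqref{eq:qstar} and a union bound, a.a.s.
\begin{equation}\label{eq:pool}
\dfc(T)\ge b/4\quad\text{under every function in the pool.}
\end{equation}

Define
\[
u:=rb/16,\qquad w:=\left\lfloor\frac{\ell u}{4\log_2\alpha}\right\rfloor.
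\]
Both are at most $h/2$, because $h\ge4^\ell b$. Our goal is to show that a.a.s.
\begin{equation}\label{eq:goal}
W+2b\ge\max\{u,w\}.
\end{equation}
If every pass of some stage contains a write, then $W\ge k$ and \eqref{eq:goal} holds. Otherwise, call the phase \defn{regular}. Let $M_i$ and $N^{(i)}$ be the placement and the indexing function at the start of the first write-free pass of stage $i$. Then $M_0$ contains $S$, and $M_i$ contains $T\setminus U_i$.

The algorithm may rearrange its cache in ways that are hard to describe. We extract a simpler process, which we call the \defn{shadow}. It starts as the restriction of $M_0$ to $S$, and it processes stage $i\ge1$ in two steps.
\begin{enumerate}
\item[(a)] Remove every item whose slot is not allowed by $N^{(i)}$.
\item[(b)] While some item of $T\setminus U_i$ is absent, \defn{move} the first such item $x$ into slot $M_i(x)$, removing the occupant if there is one.
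\end{enumerate}
Since $M_i$ is injective, a moved item stays in place for the rest of the stage. So step (b) terminates. An item of $T$ is \defn{exposed} if it is ever absent from the shadow.

\begin{claim}\label{clm:charge}
In a regular phase there are at most $W+b$ moves and at most $W+2b$ exposed items.
\end{claim}
\begin{proof}
Consider a move of $x$ in stage $i$, other than the first move of an item of $Y$. Let $j<i$ be the stage of the previous move of $x$, or $j=0$ if there is none. The shadow removed $x$ from slot $M_j(x)$ in some stage $i'\in(j,i]$. Either $N^{(i')}$ forbids that slot for $x$, or $M_{i'}$ has another item there. In both cases $M_{i'}$ does not have $x$ in that slot. Since $M_i$ contains $x$, the algorithm wrote $x$ between the times of $M_j$ and $M_i$. This charges distinct moves to distinct writes.

An exposed item either is moved or is still absent at the end. In the second case it lies in $U_r$, which has $b$ items.
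\end{proof}

\begin{claim}\label{clm:many}
A.a.s., if the phase is regular, then at least $u$ items of $U_1$ are exposed.
\end{claim}
\begin{proof}
Condition on $S$, on $Y$ and on the earlier phases, and assume \eqref{eq:pool}. After stage $i$ the shadow is a placement for $N^{(i)}$. So at least $b/4$ items of $T$ are absent from it, and they all lie in $U_i$.

Because the algorithm is online, this set of absent items is determined by $U_1,\dots,U_i$. For $i<r$, the set $U_{i+1}$ is a random half of $U_i$. So except with probability $e^{-b/64}$, at least $b/16$ of the absent items lie in $U_i\setminus U_{i+1}$. For $i=r$, they all lie in $U_r$. These $r$ groups of exposed items are disjoint.
\end{proof}

It remains to show that a short sequence of moves cannot find so many items of the sparse set $U_1$.

\begin{claim}\label{clm:few}
With probability $o(1)$, the phase is regular, $W+2b\le w$, and at least $u$ items of $U_1$ are exposed.
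\end{claim}
\begin{proof}
Condition on $Y$ and on everything up to the end of stage $0$. This fixes $M_0$ and leaves the chain uniformly random. The \defn{level} of an item is the number of sets $U_i$ that contain it.

A \defn{script} consists of $r$ functions from the pool and a word in $[\alpha]^w$. To replay a script, run the shadow with these functions in place of $N^{(1)},\dots,N^{(r)}$. The $j$-th letter of the word selects which allowed slot is used in the $j$-th move. Stop if the word is exhausted or invalid, or if more than $w$ items have been exposed. By Claim~\ref{clm:charge}, if the phase is regular and $W+2b\le w$, then the true shadow is the replay of some script.

Fix a script. Its replay depends on the chain only through the levels of exposed items. So we may reveal these levels one at a time, as the items become exposed. Whatever has been revealed so far, each of the first $w\le h/2$ exposed items lies in $U_1$ with probability at most $2|U_1|/h\le2^{-\ell}$. Hence at least $u$ of them do so with probability at most $2^w2^{-\ell u}$.

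A union bound over all scripts gives probability at most
\[
2^{2r\sqrt k}\,(2\alpha)^w\,2^{-\ell u}\le2^{2r\sqrt k-\ell u/2}=o(1),
\]
because $u\ge rk^{0.9}$.
\end{proof}

Claims~\ref{clm:charge} and~\ref{clm:many} give $W+2b\ge u$ a.a.s. Claims~\ref{clm:many} and~\ref{clm:few} give $W+2b\ge w$ a.a.s. This proves \eqref{eq:goal}.

Sum over all phases and let the number of rounds grow, so that the additive term becomes negligible. The competitive ratio is at least $\Omega(r(1+\ell/\ln\alpha))-1$. Since it is also at least $1/2$, the theorem follows. \qed

\section{Eviction Paths Are Short Near the Threshold}\label{sec:paths}

In this section we prove \Cref{lem:good}. Fix $\alpha\ge3$ and $\eps\le\eps_0/\alpha^2$. Let $c:=c_\alpha-\eps$, and let $T$ be a set of $\lfloor ck\rfloor$ items under the uniform indexing function. Write
\[
\lambda:=1+\frac{\ln(1/\eps)}{\ln\alpha},\qquad R:=\lfloor2\eps k\rfloor.
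\]
We choose three absolute constants in this order: $\alpha_0$ large, $\gamma$ small, and $\eps_0$ small.

The difficulty is that some large sets $F$ have $|F|-\ins(F)=O(\eps k)$. For such sets, \eqref{eq:levels} only guarantees progress of order $\eps k$ per step. We will show that a breadth-first search from the empty slots advances this slowly for only $O(\lambda)$ steps.

\subsection{Slack and the Core}

\begin{lemma}\label{lem:slack}
A.a.s., every $F$ with $|F|\ge y_0k$ satisfies $|F|-\ins(F)\ge\frac{\eps k}{4}(|F|/k)^\alpha$. Moreover, a.a.s.\ $\dfc(T)=0$.
\end{lemma}
\begin{proof}
If some $F$ violates the inequality, fix one and add $\lfloor\eps k/2\rfloor$ new items. A.a.s.\ at least $\frac{\eps k}{3}(|F|/k)^\alpha$ of them have all their choices in $F$, which makes the deficiency $\Omega(k)$. A.a.s.\ only $o(k)$ items repeat a choice, and discarding them leaves the deficiency positive. By \Cref{thm:cuckoo}, this outcome has probability $o(1)$. Hence so does the existence of $F$. The second statement follows from the first, \eqref{eq:hall} and \Cref{lem:small}(1).
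\end{proof}

The \defn{degree} of a slot is the number of choices of remaining items that equal it. A round of \defn{peeling} removes all slots of degree at most one, together with the items that chose them. The slots and items that are never removed form the \defn{core}. Let $K$ be the set of core slots, let $n:=|K|$, and let $\bar m$ be the number of core items. The core items are exactly those with all their choices in $K$.

\begin{theorem}[Molloy~\cite{Molloy}; see also~\cite{JMT}]\label{thm:core}
Fix $\alpha\ge3$ and $c\ge0.9$. Let $q_0=1$, $q_{r+1}=1-\exp(-c\alpha q_r^{\alpha-1})$ and $q=\lim q_r$. For each fixed $r$, a.a.s.\ $(cq_r^\alpha+o(1))k$ items survive $r$ rounds of peeling. Moreover, a.a.s.\ $n=(\varphi(q)+o(1))k$ and $\bar m=(cq^\alpha+o(1))k$.\footnote{The theorem is usually stated for simple hypergraphs. The counts after $r$ rounds are local, so they carry over to our model and bound the core from above. The lower bounds carry over by discarding the $o(k)$ items that repeat a choice or duplicate another item.}
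\end{theorem}

Let $\xi:=-\ln(1-q)=c\alpha q^{\alpha-1}$. The average degree $\alpha\bar m/n$ of the core is then $d(\xi)+o(1)$.

\begin{lemma}\label{lem:parameters}
For fixed $\alpha$, we have $\xi\to\xi_*$ as $\eps\to0$. A.a.s.\ $n\ge(1-1.3/\alpha)k$ and $n-\bar m\le R$. For some $r=O(\lambda)$, a.a.s.\ at most $\eps^2k$ items outside the core survive $r$ rounds of peeling.
\end{lemma}

The next lemma lets us compute in the core almost as if the choices were independent. Condition on $K$ and on the set of core items, with sizes as in \Cref{thm:core}. For $t>0$, define
\[
A_t:=\frac{f(t)e^{-d(t)}}{f(\xi)e^{-d(\xi)}},\qquad B_t:=\frac{d(t)/t}{d(\xi)/\xi}.
\]

\begin{lemma}\label{lem:comparison}
Fix $t>0$. Let $Z\subseteq K$ have size $z=pn$ with $0<p<1$, and specify $I$ of the $\alpha\bar m$ choices of core items. The probability that exactly these choices land in $Z$ is at most
\[
e^{o(k)}A_t^z\,(B_tp)^I(1-p)^{\alpha\bar m-I},
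\]
uniformly in $Z$ and $I$.
\end{lemma}

For $t=\xi$ we have $A_t=B_t=1$, so the bound is $e^{o(k)}$ times the probability under independent uniform choices from $K$. Both lemmas are proved in \Cref{sec:missing}.

\subsection{Expansion of Rooted Sets}

For $Z\subseteq K$, let $\Gamma(Z)$ be the number of core items with a choice in $Z$. Arbitrary subsets of the core need not expand well, because the core contains long paths of slots of degree two. The sets found by a breadth-first search have an additional property. Call $Z$ \defn{rooted} if at least $|Z|-R$ core items have two or more choices in $Z$.

\begin{lemma}\label{lem:expansion}
A.a.s., the following holds for every rooted $Z\subseteq K$ of size $z\ge\lambda R/\gamma$.
\begin{enumerate}
\item If $\alpha\ge\alpha_0$ and $z\le n/\alpha$, then $\Gamma(Z)\ge\alpha z/8$.
\item If $\alpha<\alpha_0$ and $z\le(1-y_0)n$, then $\Gamma(Z)\ge(1+\gamma)z$.
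\end{enumerate}
\end{lemma}
\begin{proof}
Let $p:=z/n$ and $y:=1-p$. We have $R\le\gamma z$ and $p\ge\eps$, so
\begin{equation}\label{eq:roots}
p^{-R}\le\alpha^{\lambda R}\le\alpha^{\gamma z}.
\end{equation}
Since $z=\Omega(k)$, it suffices to show that the expected number of counterexamples of size $z$ is $e^{-\Omega(z)+o(k)}$.

\emph{Part 1.} By \Cref{lem:comparison} with $t=\xi$, we may treat the choices as independent. The expected number of ways to select $Z$ together with $z-R$ items that each have at least two choices in it is at most
\[
\binom nz\binom n{z-R}\Big(\frac{\alpha^2p^2}2\Big)^{z-R}\le(e/p)^z(e\alpha^2p)^{z-R}\le\alpha^{5z}.
\]
Here we used \eqref{eq:roots} and $\bar m\le n$, which holds because $cq^\alpha<\varphi(q)$. There are at least $n-z\ge n/2$ other core items, and each has a choice in $Z$ with probability at least $\alpha p/2$. So fewer than $\alpha z/8$ of them do with probability at most $e^{-\alpha z/32}$. For $\alpha\ge\alpha_0$ the product of the two bounds is at most $e^{-z}$.

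\emph{Part 2.} Here the constants in $O(\cdot)$ may depend on $\alpha_0$, but not on $\gamma$ or $\eps$. We use \Cref{lem:comparison} with some $t\in\{1,\xi\}$, so that $1\le B_t=O(1)$. Sum its bound over the possible patterns of choices, one item at a time. An item with at least two choices in $Z$ contributes the factor
\[
Q:=\sum_{j\ge2}\binom\alpha j(B_tp)^jy^{\alpha-j}\ge p^2.
\]
An item with at least one choice in $Z$ contributes $O(p)$, and an item with none contributes $y^\alpha$.

A counterexample has $z-R$ items of the first kind and at most $2\gamma z$ further items of the second kind. At least $\bar m-(1+\gamma)z\ge yn-2\gamma z$ items are of the third kind. So the expected number of counterexamples is at most
\[
e^{o(k)}A_t^z\binom nz\cdot\binom n{z-R}Q^{z-R}\cdot\sum_{j\le2\gamma z}\binom njO(p)^j\cdot y^{\alpha(yn-2\gamma z)}.
\]
By \eqref{eq:roots} and $y\ge y_0$,
\[
\binom n{z-R}Q^{z-R}\le\binom nzQ^z(yp^2)^{-R}\le\binom nzQ^ze^{O(\gamma z)}.
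\]
The sum over $j$ is $e^{O(\gamma\ln(1/\gamma)z)}$, and $y^{-2\alpha\gamma z}=e^{O(\gamma z)}$. Using $\binom nz\le p^{-z}y^{-yn}$, the expected number of counterexamples is at most
\begin{equation}\label{eq:first-moment}
e^{o(k)+O(\gamma\ln(1/\gamma)z)}\left(\frac{A_tQ}{p^2}\,e^{-(\alpha-2)\kappa(y)}\right)^z,
\qquad\text{where }\kappa(y):=\frac{y\ln(1/y)}{1-y}.
\end{equation}
We show that the expression in parentheses is less than $1$.

The function $\kappa(y)=1-\sum_{j\ge1}\frac{(1-y)^j}{j(j+1)}$ is concave on $[0,1]$. It satisfies $\kappa(0)=0$, $\kappa(1/5)>2/5$ and $\kappa(1)=1$. Hence
\begin{equation}\label{eq:kappa}
\kappa(y)\ge2y\ \text{ for }y\le\tfrac15,\qquad\kappa(y)\ge\tfrac14+\tfrac34y\ \text{ for }y\ge\tfrac15.
\end{equation}
In particular $e^{\kappa(y)}\ge1+\frac32y$. On the second range this follows from the tangent bound $e^\kappa\ge2(1+\kappa-\ln2)$.

Suppose $\alpha\ge4$, and take $t=\xi$. Splitting according to the position of the second choice that lands in $Z$ gives
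\[
Q/p^2=P_\alpha(y):=\sum_{j=0}^{\alpha-2}(j+1)y^j.
\]
For $0<y\le1$ we have $P_4<(1+\frac32y)^2$ and $P_{\alpha+1}\le(1+\frac32y)P_\alpha$. Therefore $P_\alpha<e^{(\alpha-2)\kappa(y)}$.

Suppose $\alpha=3$. For $y\le1/5$, take $t=\xi$. Then $Q/p^2=1+2y<e^{\kappa(y)}$. For $y\ge1/5$, take $t=1$. Then
\[
A_1Q/p^2=3A_1B_1^2\,y+A_1B_1^3\,(1-y).
\]
At $\xi=\xi_*=2.149\ldots$ we have $A_1<0.244$ and $B_1<1.715$. So $3A_1B_1^2<2.2$ and $A_1B_1^3<1.25$. By \Cref{lem:parameters}, these inequalities persist when $\eps_0$ is small. Thus $A_1Q/p^2\le1.25+0.95y$. On the other hand, \eqref{eq:kappa} gives $e^{\kappa(y)}\ge e^{1/4}(1+\frac34y)>1.28+0.96y$.

The variable $y$ ranges over a subset of the compact interval $[y_0,1]$, and there are finitely many $\alpha<\alpha_0$. So the expression in parentheses in \eqref{eq:first-moment} is at most an absolute constant less than $1$. Taking $\gamma$ small completes the proof.
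\end{proof}

\subsection{Proof of \Cref{lem:good}}

Assume the conclusions of Lemmas~\ref{lem:small}, \ref{lem:slack}, \ref{lem:parameters} and~\ref{lem:expansion}. Let $M$ be an arbitrary placement of all of $T$. We bound its depths in four steps.

\paragraph{Entering the core}
For each item $x$ outside the core, fix a slot $v(x)$ whose removal caused the removal of $x$. We claim that if $x$ is peeled in round $j$ and $M(x)\ne v(x)$, then $M(x)$ has depth at most $j$. This is clear if $v(x)$ is empty. Otherwise $v(x)$ holds another item $x'$. That item was peeled before round $j$, so $v(x')\ne v(x)$. By induction $v(x)$ has depth at most $j-1$, which proves the claim.

Let $r=O(\lambda)$ be as in \Cref{lem:parameters}. Let $Z_0$ consist of the core slots that are empty or hold an item peeled in the first $r$ rounds. These slots have depth at most $r$, and
\[
n-\bar m-\eps^2k\le|Z_0|\le n-\bar m\le R.
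\]
Let $Z_{j+1}$ consist of $Z_0$ and the slots $M(x)$ of all core items $x$ with a choice in $Z_j$. The sets $Z_j\subseteq K$ increase, the slots of $Z_j$ have depth at most $r+j$, and
\begin{equation}\label{eq:bfs}
|Z_{j+1}|=|Z_0|+\Gamma(Z_j).
\end{equation}
Every $Z$ with $Z_j\subseteq Z\subseteq Z_{j+1}$ is rooted. Indeed, the occupant of a slot $v\in Z\setminus Z_0$ chose both $v$ and a slot that was reached strictly earlier.

\paragraph{Linear growth}
Suppose $|Z_j|\le k/(10\alpha)$, and let $F:=K\setminus Z_j$. Then $|F|/k\ge1-1.5/\alpha$, so $(|F|/k)^\alpha\ge1/8$. Also $\ins(F)=\bar m-\Gamma(Z_j)$. By \eqref{eq:bfs} and \Cref{lem:slack},
\[
|Z_{j+1}|-|Z_j|\ge|F|-\ins(F)-\eps^2k\ge\eps k/40.
\]
Since $\eps\lambda\le2\sqrt\eps\le2\sqrt{\eps_0}/\alpha$, we have $\lambda R/\gamma\le k/(10\alpha)$ for small $\eps_0$. Hence $|Z_j|\ge\lambda R/\gamma$ after $O(\lambda)$ steps.

\paragraph{Geometric growth}
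From this point on, \Cref{lem:expansion} applies.

If $\alpha\ge\alpha_0$, then $|Z_j|$ grows by a factor $\alpha/8$ per step until it exceeds $n/\alpha$. This takes $O(\lambda)$ steps. Applying the lemma to an intermediate set of size $\lfloor n/\alpha\rfloor$ shows that one more step reaches $k/10$ slots. So $|F_\ell|\le0.9k$ for some $\ell=O(\lambda)$.

If $\alpha<\alpha_0$, then $|Z_j|$ grows by a factor $1+\gamma$ per step until it exceeds $(1-y_0)n$. This takes $O(\ln(1/\eps))=O(\lambda)$ steps. So $|F_\ell\cap K|\le y_0k$ for some $\ell=O(\lambda)$.

\paragraph{The remaining slots}
If $\alpha\ge\alpha_0$, then \eqref{eq:levels} and \Cref{lem:small}(2) show that $|F_\ell|$ now shrinks by a factor $\sqrt\alpha$ per step.

If $\alpha<\alpha_0$, consider any $F$ with $|F\cap K|\le y_0k<|F|$. Delete the slots of $F\setminus K$ in peeling order until $\lfloor y_0k\rfloor$ slots remain, and call the result $F'$. Each deletion lowers $\ins(\cdot)$ by at most one. So by \Cref{lem:small}(1),
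\[
|F|-\ins(F)\ge|F'|-\ins(F')\ge\lfloor y_0k\rfloor/3.
\]
By \eqref{eq:levels}, after $O(1)$ further steps we have $|F_\ell|\le y_0k$. From then on, each step multiplies $|F_\ell|$ by at most $2/3$.

In both cases there are $\ell_0=O(\lambda)$ and an absolute constant $\beta>0$ such that $\ins(F_{\ell_0+j})\le k\alpha^{-\beta j}$ for all $j\ge0$. Since $s\ge\eps k$, this gives $\sum_\ell\min\{s,\ins(F_\ell)\}=O(\lambda s)$. The placement $M$ was arbitrary, so \Cref{lem:monotone} shows that $T$ is $(s,O(\lambda))$-good. \qed

\subsection{Missing Proofs}\label{sec:missing}

\begin{proof}[Proof of \Cref{lem:parameters}]
Let $G(v):=1-\exp(-c\alpha v^{\alpha-1})$. A number $v=1-e^{-t}>0$ is a fixed point of $G$ exactly when
\[
\omega(t):=\frac{t}{\alpha(1-e^{-t})^{\alpha-1}}=c.
\]
For $\alpha\ge3$ and $t\ge2\alpha/3$,
\begin{equation}\label{eq:contraction}
\frac{(\alpha-1)t}{e^t-1}\le\frac{2\alpha(\alpha-1)}{3(e^{2\alpha/3}-1)}\le\alpha^{-1/3}.
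\end{equation}
Since $t\omega'(t)/\omega(t)=1-(\alpha-1)t/(e^t-1)$, the function $\omega$ is strictly increasing on this range. We have $\omega(2\alpha/3)<0.9<c<c_\alpha=\omega(\xi_*)$. So the largest solution $\xi$ lies in $(2\alpha/3,\xi_*)$, and it tends to $\xi_*$ as $\eps\to0$.

It follows that $\varphi(q)\ge1-(1+2\alpha/3)e^{-2\alpha/3}>1-1.3/\alpha$, which gives the bound on $n$.

The derivative of $\varphi(v)-cv^\alpha$ at $v=1-e^{-t}$ is $\alpha v^{\alpha-1}(\omega(t)-c)$, which is nonnegative on $[q,q_*]$. Hence $\varphi(q)-cq^\alpha\le\varphi(q_*)-cq_*^\alpha\le\eps$. This gives $n-\bar m\le R$.

Finally, $G'(v)=(\alpha-1)te^{-t}/v$, where now $t=c\alpha v^{\alpha-1}$. On $[q,1]$ we have $t\ge\xi>1$, so $G'$ is decreasing there. Thus $G'(v)\le G'(q)\le\alpha^{-1/3}$ by \eqref{eq:contraction}. It follows that $q_r^\alpha-q^\alpha\le\alpha^{1-r/3}$, which is at most $\eps^2/2$ for some $r=O(\lambda)$.
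\end{proof}

\begin{proof}[Proof of \Cref{lem:comparison}]
Let $H:=\alpha\bar m$. Replace the choices of the core items by any other choices in $K$ that hit each core slot at least twice. This does not affect the peeling process. So, under our conditioning, these $H$ choices are uniform among all such assignments.

Let $\pi(I,z)$ be the probability that $I$ uniformly random balls put at least two balls in each of $z$ bins. The probability in the lemma equals
\begin{equation}\label{eq:ratio}
p^I(1-p)^{H-I}\cdot\frac{\pi(I,z)\,\pi(H-I,n-z)}{\pi(H,n)}.
\end{equation}
We have $\pi(I,z)=I!\,z^{-I}[\tau^I]f(\tau)^z$, which vanishes for $I<2z$. For $I\ge2z$, Stirling's formula gives $\pi(I,z)\le e\sqrt I\,e^{zg(I/z)}$, where
\[
g(i):=i\ln i-i+\inf_{\tau>0}\big(\ln f(\tau)-i\ln\tau\big).
\]
For $i>2$ the infimum is attained where $d(\tau)=i$. Since $H/n\to d(\xi)>2$, the local limit theorem for sums of Poisson variables conditioned to be at least $2$ gives $\pi(H,n)=e^{ng(H/n)+o(k)}$.

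At $i=d(\tau)$ we have $g'(i)=\ln(d(\tau)/\tau)=\ln(1+\tau/f(\tau))$, which decreases in $\tau$. So $g$ is concave, and it lies below its tangent at $d(\tau)$:
\[
g(i)\le\ln f(\tau)-d(\tau)+i\ln\frac{d(\tau)}{\tau}\qquad\text{for all }i\ge2\text{ and }\tau>0.
\]
Use this bound with $\tau=t$ for $\pi(I,z)$, and with $\tau=\xi$ for $\pi(H-I,n-z)$. For the denominator, the bound with $\tau=\xi$ is an equality up to $o(1)$. The fraction in \eqref{eq:ratio} is therefore at most $e^{o(k)}A_t^zB_t^I$.
\end{proof}

\section{Conclusion}

What does a cache lose by confining each item to $\alpha\ge3$ slots? Its usable capacity becomes $c_\alpha k$. At distance $\eps k$ from that capacity, the best competitive ratio grows by a further factor of $\Theta(1+\log_\alpha(1/\eps))$. Independent hash functions and shortest eviction paths attain this bound, and no other design improves on it by more than a constant factor.

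We have not determined the leading constants, the ratio at $h=c_\alpha k$ for fixed $\alpha$, or the ratio for $\alpha=2$. Our algorithm also simulates a fully associative cache on the side. It remains open whether a policy that inspects only the $\alpha$ slots of the requested item can achieve the same ratio.

\end{document}
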